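\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\LL}{\mathbf L}
\newcommand{\Stot}{\mathscr S}
\newcommand{\sth}{s_{\rm th}}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\En}{\mathfrak E}
\newcommand{\hot}{\mathfrak h}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dx}{\,\mathrm dx}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}[assumption]{Theorem}
\newtheorem{lemma}[assumption]{Lemma}
\newtheorem{proposition}[assumption]{Proposition}
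\theoremstyle{definition}
\newtheorem{definition}[assumption]{Definition}
\newtheorem{remark}[assumption]{Remark}

\title{Decay of the energy defect for a non-isothermal phase-field system: unmodified free energy, weak--strong uniqueness, and convergence to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the non-isothermal Cahn--Hilliard/Allen--Cahn system with a full, state-dependent Onsager matrix in up to three dimensions. Its known global solutions may carry a defect measure in the energy balance, and it was open whether the energy stored in this defect is ever returned. We prove that it is. For a class of admissible solutions that contains all limits of the structure-preserving finite-element scheme, the defect tends to zero as $t\to\infty$, and the trajectory approaches the stationary states having exactly the initial mass and energy. No smallness, additional regularity, or temperature bound is assumed. The rate is algebraic if the initial energy density lies in some $L^p$ with $p>1$, and it is no better in general. The entire trajectory converges as soon as one limit point is non-degenerate up to translations. We also construct admissible solutions for the unmodified logarithmic free energy and all data of finite energy and entropy, and we prove weak--strong uniqueness without pointwise bounds on the weak solution. This answers the three questions left open by Brunk and Fritz.
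\end{abstract}

\section{Introduction}\label{sec:intro}

A thermally insulated mixture is expected to relax to an equilibrium with the mass and the internal energy it started from. Phase-field models designed to describe this process go back to Penrose and Fife \cite{PF} and to Alt and Pawlow \cite{APmodel}. In applications to sintering, a conserved and a non-conserved order parameter are coupled to the temperature through a full Onsager matrix, which may depend on the state and on the phase gradients \cite{BHOYX}. The cross-coupling deprives the heat equation of a maximum principle. The a priori estimates then bound the internal energy only in $L^1$, and the existence theory of Alt and Pawlow \cite{APexist} already involves a defect measure in the energy balance.

More is known when the mobility is diagonal. The singular heat equation can then be treated in the dual of $H^1$, following Damlamian and Kenmochi \cite{DK}. Convergence to equilibrium was proved by Feireisl and Schimperna \cite{FS} for non-conserved models. Pr\"uss and Wilke \cite{PW} treated the conserved model with constant mobility, assuming that the temperature stays bounded above and away from zero. Schimperna, Segatti, and Zelik \cite{SSZ} established such bounds for linear latent heat and initial temperatures in $L^p$, $p>3$. For the isothermal Cahn--Hilliard equation with variable mobility, Grasselli and Poiatti \cite{GP} obtained convergence of weak solutions without any regularisation in time.

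The closest work is that of Brunk and Fritz \cite{BF}, who treat the fully coupled system. After adding two thermal terms with fixed coefficients $\eps_1,\eps_q>0$ to the free energy, they construct generalised dissipative weak solutions with an energy defect $\lambda_t\ge0$. They prove weak--strong uniqueness for weak solutions with values in a compact state range. They also find a sequence of times along which the solution tends to a stationary state, whose energy may fall short of the initial one by an asymptotic defect. They leave three questions open:
\begin{enumerate}
\item Can one pass to the unmodified model $\eps_1=\eps_q=0$?
\item Does weak--strong uniqueness hold without the bounded-range hypothesis?
\item Can the asymptotic defect be eliminated and the entire trajectory be shown to converge, possibly under assumptions on the stationary states?
\end{enumerate}

Our main result concerns the third question. Theorem~\ref{thm:decay} shows that, for every admissible solution, $\lambda_t(\Omega)\to0$ and the distance to the stationary states with the correct mass and energy tends to zero. Nothing is assumed about these states. The rate is algebraic if the initial energy density belongs to $L^p$ for some $p>1$. By Theorem~\ref{thm:single}, the temperature has a limit for all but countably many values of the energy, and the whole state has a limit if one $\omega$-limit point satisfies a Morse--Bott condition. Admissibility consists of the entropy inequality between two times and a restriction on the part of the defect located at finite temperature. The restriction is void for defect-free solutions, and the solutions constructed in \cite{BF} are admissible.

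The main difficulty is that entropy production does not control the distance to equilibrium. A fixed amount of energy on a hot set of small capacity produces almost no entropy. Such hot sets can persist for all times, and the trajectory can have infinite length; see Proposition~\ref{prop:sharp}. Hence neither eventual regularity nor the finite-length argument of Simon \cite{Simon} is available. We use the history of the solution instead. If $g^2$ is the rate of entropy production, the hot set at time $t$ has capacity at most $Cg(t)^2$. The energy that has been transported into it is therefore at most
\[
 C\,g(t)\int_0^tg(s)\,\mathrm ds .
\]
Since $g\in L^2(0,\infty)$, this product has lower limit zero. A \L ojasiewicz--Simon inequality then prevents the energy from concentrating again. A version of the estimate between two times controls the drift along manifolds of equilibria. As in \cite{GP}, we distinguish times of small and of large dissipation.

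The first two questions are answered in Theorems~\ref{thm:existence} and~\ref{thm:wsu}. The scheme of \cite{BHOYX,BF} converges along subsequences when the mesh size, the time step, and the thermal parameters tend to zero in any manner. The compactness proof adapts the translation argument of \cite{AL,BF}; the new step is the admissibility of the limit. For weak--strong uniqueness we carry out the essential--residual decomposition of \cite{FN}, as proposed in \cite{BF}, and absorb the terms of mixed growth into the dissipation. All results allow mobilities that depend on the phase gradients.

Section~\ref{sec:thermo} contains the model, the reduced entropy functional, and the solution concept. Existence is proved in Section~\ref{sec:existence}. Section~\ref{sec:long} treats weak--strong uniqueness and the long-time behaviour.

\section{Thermodynamic structure and constitutive assumptions}\label{sec:thermo}

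\subsection{Thermodynamic formulation}

Let $\Omega=\mathbb T^d$, $1\le d\le3$, with $|\Omega|=1$. We write $\bar v$ for the mean of $v$, $\norm\cdot_p$ for the norm of $L^p(\Omega)$, and $(u,v)=\int_\Omega u\cdot v\dx$. The unknowns are the order parameters $z=(\rho,\eta)$ and the inverse temperature $\theta>0$. The reduced bulk free energy is
\[
 \psi(z,\theta)=\ln\theta-\eps_1\theta(\ln\theta-1)-\frac{\eps_q}{q-1}\theta^{1-q}-F_0(z)+\theta F_1(z).
\]
The \emph{unmodified model} is the case $\eps=(\eps_1,\eps_q)=0$. With $\Gamma=\operatorname{diag}(\gamma_\rho,\gamma_\eta)>0$, the internal energy density and the total entropy are
\[
 e(z,\theta)=\beta(\theta)+F_1(z),\qquad
 \Stot(z,\theta)=\int_\Omega\bigl(\sth(\theta)+F_0(z)\bigr)\dx-\tfrac12(\Gamma\nabla z,\nabla z),
\]
where
\[
 \beta(\theta)=\theta^{-1}-\eps_1\ln\theta+\eps_q\theta^{-q},\qquad
 \sth(\theta)=1-\ln\theta-\eps_1\theta+\tfrac q{q-1}\eps_q\theta^{1-q}.
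\]
Both functions are convex, $\sth'=\theta\beta'$, and $-\beta'\ge\theta^{-2}$. In the unmodified model $\beta(\theta)$ is the absolute temperature. The system reads
\begin{gather}
 \dt\rho=\diver\mathcal J_\rho,\qquad \dt e=\diver\mathcal J_e,\qquad \dt\eta=-\mathcal R_\eta,\qquad
 (\mathcal J_\rho,\mathcal J_e,\mathcal R_\eta)=\LL Z,\label{eq:system}\\
 Z=(\nabla\mu_\rho,-\nabla\theta,\mu_\eta),\qquad
 \mu=(\mu_\rho,\mu_\eta)=-\Gamma\Delta z-DF_0(z)+\theta DF_1(z).\label{eq:mu}
\end{gather}
For $v=(v_1,v_2,v_3)$ we set $\B v=(\nabla v_1,\nabla v_2,v_3)$. The entropy variables $y=(-\mu_\rho,\theta,-\mu_\eta)$ satisfy $\B y=-Z$.

\subsection{Constitutive assumptions and coercive availability}

The following hypotheses are in force throughout.

\begin{assumption}[Onsager matrix]\label{ass:L}
The matrix $\LL=\LL(z,\nabla z,\theta)\in\R^{(2d+1)\times(2d+1)}$ is continuous and symmetric, and $\Lambda^{-1}I\le\LL\le\Lambda I$ for some $\Lambda\ge1$.
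\end{assumption}

\begin{assumption}[Free energy and initial data]\label{ass:F}
We have $q>1$, $q\ge d$, and $\eps_1,\eps_q\ge0$. The functions $F_0,F_1$ are non-negative polynomials of degree at most four, and $aF_1-F_0\ge c|z|^4-C$ for some $a,c,C>0$. The data satisfy $z_0\in H^1(\Omega)^2$, $\theta_0>0$ almost everywhere, and $W(\theta_0)\in L^1(\Omega)$, where
\[
 W(\theta)=\theta^{-1}+|\ln\theta|+\eps_1\theta+\eps_q\theta^{-q}.
\]
\end{assumption}

We put $e_0=e(z_0,\theta_0)$, $E_0=\int_\Omega e_0\dx$, and $\Stot_0=\Stot(z_0,\theta_0)$. High temperatures are detected by the cut-off
\[
 \chi_\nu(\theta)=\min\{1,(2-\theta/\nu)^+\},\qquad\nu>0,
\]
which equals one for $\theta\le\nu$ and zero for $\theta\ge2\nu$.

\begin{lemma}[Coercivity of the availability]\label{lem:coercive}
Let $A\in\R$ and let $\eps$ range in a bounded set. There are $C,c_0>0$ with the following property. If $z\in H^1(\Omega)^2$, $W(\theta)\in L^1(\Omega)$, and a measure $\lambda\ge0$ satisfy
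\[
 \mathscr A:=a\Bigl(\int_\Omega e(z,\theta)\dx+\lambda(\Omega)\Bigr)-\Stot(z,\theta)\le A,
\]
then $\mathscr A\ge-C$ and $\norm z_{H^1}+\norm{W(\theta)}_1+\lambda(\Omega)\le C$. If also $\theta\in H^1(\Omega)$ and $0<\nu\le c_0/4$, then
\begin{equation}\label{eq:capacity}
 \bar\theta\ge c_0,\qquad \norm\theta_{H^1}\le C(1+\norm{\nabla\theta}_2),\qquad
 \norm{\chi_\nu(\theta)}_{H^1}+|\{\theta<2\nu\}|^{1/6}\le C_\nu\norm{\nabla\theta}_2 .
\end{equation}
\end{lemma}

\begin{proof}
The first assertions follow from Assumption~\ref{ass:F} and
\[
 a\beta-\sth=\Bigl(\frac a\theta+\ln\theta-1\Bigr)+\eps_1(\theta-a\ln\theta)+\eps_q\Bigl(a\theta^{-q}-\frac q{q-1}\theta^{1-q}\Bigr)\ge cW(\theta)-C.
\]
Jensen's inequality gives $\bar\theta\ge1/\norm{\theta^{-1}}_1$. The bound on $\ln\theta$ gives $|\{\theta\le M\}|\ge1/2$ for a fixed $M$, so Poincar\'e's inequality with control on this set bounds $\norm\theta_{H^1}$. Finally, $|\theta-\bar\theta|\ge c_0/2$ on $\{\theta<2\nu\}$, while $\norm{\theta-\bar\theta}_6\le C\norm{\nabla\theta}_2$.
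\end{proof}

The thermal relative entropy is
\[
 r(\theta\mid\vartheta)=\sth(\vartheta)-\sth(\theta)+\vartheta\bigl(\beta(\theta)-\beta(\vartheta)\bigr)=\int_\vartheta^\theta(u-\vartheta)|\beta'(u)|\,\mathrm du .
\]
For $\vartheta$ in a compact subset of $(0,\infty)$, the integral formula yields
\begin{equation}\label{eq:essres}
 r(\theta\mid\vartheta)\ge c\begin{cases}|\theta-\vartheta|^2&\text{if }\vartheta/2\le\theta\le2\vartheta\quad\text{(essential range)},\\ 1+|\beta(\theta)|&\text{otherwise}\quad\text{(residual range)}.\end{cases}
\end{equation}

\subsection{Theoretical tools}

Let $X=\{z\in H^1(\Omega)^2:\bar\rho=\bar\rho_0\}$, and let $V$ be its tangent space. On the open set of pairs $(E,z)\in\R\times X$ for which $E-\int_\Omega F_1(z)\dx$ lies in the range of $\beta$, define the analytic functions
\[
 \vartheta_E(z)=\beta^{-1}\Bigl(E-\int_\Omega F_1(z)\dx\Bigr),\qquad \G_E(z)=-\Stot(z,\vartheta_E(z)).
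\]
Since $\sth'=\theta\beta'$, we have $\partial_E\G_E(z)=-\vartheta_E(z)$ and
\begin{equation}\label{eq:DG}
 D\G_E(z)v=(\Gamma\nabla z,\nabla v)+\bigl(\vartheta_E(z)DF_1(z)-DF_0(z),v\bigr),\qquad v\in V.
\end{equation}
Thus $z$ is a critical point of $\G_E$ precisely if $(z,\vartheta_E(z))$ is a \emph{stationary state}, that is, a state with $Z=0$. It has mass $\bar\rho_0$ and energy $E$, and it is smooth by elliptic regularity. Norms of $D\G_E$ are taken in $V^*$. We abbreviate $\G=\G_{E_0}$ and $\vartheta=\vartheta_{E_0}$, and set
\[
 B=\{z\in X:\G(z)\text{ is defined and }\G(z)\le-\Stot_0\}.
\]
By Lemma~\ref{lem:coercive}, $B$ is closed and bounded, and $c_0\le\vartheta\le C$ on $B$.

The next two lemmas follow the Lyapunov--Schmidt argument of \cite{Simon,Chill}. We use three classical facts on a real-analytic function $f$ near $0\in\R^n$ with $f(0)=0$; see \cite{BM}. For some $\sigma>0$, one has locally $|f|\le C|\nabla f|^{1+\sigma}$ and $\dist(\cdot,f^{-1}(0))\le C|f|^\sigma$. Moreover, $f^{-1}(0)$ is a countable union of analytic manifolds.

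\begin{lemma}[Reduction]\label{lem:reduction}
Let $D\G_{E_*}(z_*)=0$, let $\K=\ker D^2\G_{E_*}(z_*)\subset V$, and let $\Pi$ be the $L^2$-orthogonal projection onto $\K$. Then $\dim\K<\infty$, and near $(E_*,0)\in\R\times\K$ there is an analytic map $(E,\xi)\mapsto z_{E,\xi}\in X$ with $z_{E_*,0}=z_*$ and
\begin{equation}\label{eq:LS}
 D\G_E(z_{E,\xi})+\Pi(z_{E,\xi}-z_*)=\xi .
\end{equation}
This map is smooth with values in every $C^m(\Omega)^2$. For $(E,z)$ near $(E_*,z_*)$,
\begin{equation}\label{eq:normal}
 \norm{z-z_{E,\Pi(z-z_*)}}_{H^1}\le C\norm{D\G_E(z)}.
\end{equation}
\end{lemma}

\begin{proof}
The Hessian is symmetric and is a compact perturbation of an isomorphism $V\to V^*$. Its kernel is therefore finite-dimensional, and adding $\Pi$ makes it invertible. By the analytic inverse function theorem, $(E,z)\mapsto(E,D\G_E(z)+\Pi(z-z_*))$ is a local diffeomorphism. Its inverse defines $z_{E,\xi}$, and the Lipschitz continuity of the inverse gives \eqref{eq:normal}. Elements of $\K$ are smooth, so elliptic bootstrapping in \eqref{eq:LS} gives the higher regularity.
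\end{proof}

\begin{lemma}[\L ojasiewicz--Simon inequalities]\label{lem:loj}
Let $\Stot_\infty\ge\Stot_0$. The set $\Sigma=\{z\in B:D\G(z)=0,\ \G(z)=-\Stot_\infty\}$ is compact. There are $\delta,C>0$ and $\sigma\in(0,1]$ such that every $z\in B$ with $|\G(z)+\Stot_\infty|+\norm{D\G(z)}\le\delta$ satisfies
\[
 |\G(z)+\Stot_\infty|\le C\norm{D\G(z)}^{1+\sigma},\qquad \dist_{H^1}(z,\Sigma)\le C\norm{D\G(z)}^\sigma .
\]
In particular, $\Sigma$ is non-empty if such a $z$ exists.
\end{lemma}

\begin{proof}
By \eqref{eq:DG} and Rellich's theorem, any sequence in $B$ along which $D\G\to0$ has a subsequence converging in $H^1$. Hence $\Sigma$ is compact, and it suffices to argue near one point $z_*\in\Sigma$. Put $\xi=\Pi(z-z_*)$ and $z_\xi=z_{E_0,\xi}$. By \eqref{eq:normal} and Taylor's formula,
\[
 \norm{z-z_\xi}_{H^1}+\norm{D\G(z_\xi)}\le C\norm{D\G(z)},\qquad |\G(z)-\G(z_\xi)|\le C\norm{D\G(z)}^2 .
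\]
The gradient inequality for $\xi\mapsto\G(z_\xi)+\Stot_\infty$ gives the first claim. It also shows that critical points near $z_*$ belong to $\Sigma$. The distance inequality for $\xi\mapsto\norm{D\G(z_\xi)}^2$ gives the second claim.
\end{proof}

\begin{definition}[Morse--Bott state]\label{def:MB}
A critical point $z_*$ is \emph{Morse--Bott} if the nearby stationary states form a manifold parametrised by the energy and the kernel, that is, if $D\G_E(z_{E,\xi})=0$ for all $(E,\xi)$ near $(E_*,0)$.
\end{definition}

\begin{remark}
The condition holds if $z_*$ is \emph{non-degenerate up to translations}, meaning that $\K$ is spanned by $\partial_1z_*,\dots,\partial_dz_*$. Indeed, $D\G_E(z_{E,\xi})$ belongs to $\K$ by \eqref{eq:LS}. By translation invariance it is orthogonal to all $\partial_iz_{E,\xi}$. These functions are $L^2$-close to a spanning set of $\K$, so $D\G_E(z_{E,\xi})=0$.
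\end{remark}

\subsection{Generalised dissipative weak solutions and admissibility}

The following is the global version of the notion in \cite{BF}, extended to $\eps\ge0$.

\begin{definition}[Generalised dissipative weak solution]\label{def:weak}
A quadruple $(z,\mu,\theta,\lambda)$ is a \emph{generalised dissipative weak solution} if $\theta>0$ almost everywhere and, for every $T>0$,
\begin{gather*}
 z\in L^\infty(0,T;H^1),\qquad \mu_\rho,\theta\in L^2(0,T;H^1),\qquad\mu_\eta\in L^2(0,T;L^2),\\
 W(\theta)\in L^\infty(0,T;L^1),\qquad\lambda\in L^\infty_{\rm w*}(0,T;\mathcal M_+(\Omega)),
\end{gather*}
and if the following holds for almost every $t$. Relation \eqref{eq:mu} is satisfied weakly. With $\En_t=e(z(t),\theta(t))\dx+\lambda_t$, $U=(\rho,\En,\eta)$, and $U(0)=(\rho_0,e_0,\eta_0)$,
\begin{equation}\label{eq:balance}
 \pair{U(t)-U(0)}v=-\int_0^t(\LL Z,\B v)\qquad\text{for all }v\in C^\infty(\Omega)^3 .
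\end{equation}
Finally, $\Stot(t):=\Stot(z(t),\theta(t))\ge\Stot_0+\int_0^t(\LL Z,Z)$.
\end{definition}

Such solutions satisfy $\bar\rho(t)=\bar\rho_0$ and $\En_t(\Omega)=E_0$, so Lemma~\ref{lem:coercive} applies uniformly in time. We write $e(t)=e(z(t),\theta(t))$ and use the $L^2$-continuous representative of $z$. The phrase ``for almost all $0\le s<t$'' will mean for almost every pair, and also for $s=0$ and almost every $t$. Here $\lambda_0=0$.

For $v\in H^1\cap L^\infty$ we define $\pair{\lambda_t}v$ as the limit of the pairings with the mollifications of $v$. By \eqref{eq:balance} the limit exists, and
\begin{equation}\label{eq:pairing}
 \pair{\lambda_t-\lambda_s}v=-(e(t)-e(s),v)-\int_s^t(\mathcal J_e,\nabla v).
\end{equation}
Given $\nu$, set $\chi_{s,t}=\max\{\chi_\nu(\theta(s)),\chi_\nu(\theta(t))\}$ for $s>0$, and $\chi_{0,t}=\chi_\nu(\theta(t))$.

\begin{definition}[Admissible solution]\label{def:adm}
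A generalised dissipative weak solution is \emph{admissible} if there is a non-negative $g\in L^2(0,\infty)$, with the convention $g(0)=0$, such that the following conditions hold.
\begin{itemize}
\item[(A1)] $g^2\ge(\LL Z,Z)$ almost everywhere, and $\Stot(t)-\Stot(s)\ge\int_s^tg^2$ for almost all $0\le s<t$.
\item[(A2)] For every sufficiently small $\nu>0$ there is $K$ such that, for almost all $0\le s<t$ and all $\varphi\in C^1(\Omega)$,
\begin{equation}\label{eq:A2}
 |\pair{\lambda_t-\lambda_s}{(1-\chi_{s,t})\varphi}|\le K\norm\varphi_{C^1}\bigl(g(s)+g(t)\bigr)\int_s^tg .
\end{equation}
\end{itemize}
\end{definition}

\begin{remark}\label{rem:adm}
The test function in \eqref{eq:A2} vanishes where the temperature is high. Thus (A2) allows a defect at finite temperature only at the price of entropy production. Every defect-free solution obeying the entropy inequality between almost all pairs of times is admissible, with $g^2=(\LL Z,Z)$. Next, put
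\[
 Q_{s,t}(\varphi)=\pair{\lambda_t-\lambda_s}\varphi+(e(t)-e(s),\chi_{s,t}\varphi).
\]
By \eqref{eq:pairing}, this differs from the pairing in \eqref{eq:A2} by $\int_s^t(\mathcal J_e,\nabla(\chi_{s,t}\varphi))$. By (A1) and \eqref{eq:capacity}, the difference obeys a bound of the form \eqref{eq:A2}. Given (A1), condition (A2) is therefore equivalent to
\begin{equation}\label{eq:Q}
 |Q_{s,t}(\varphi)|\le K'\norm\varphi_{C^1}\bigl(g(s)+g(t)\bigr)\int_s^tg .
\end{equation}
\end{remark}

\section{Existence of admissible solutions and the unmodified model}\label{sec:existence}

\begin{theorem}[Existence]\label{thm:existence}
Let Assumptions~\ref{ass:L} and~\ref{ass:F} hold, the case $\eps=0$ included. Then an admissible solution exists on $(0,\infty)$. More precisely, let $h_k\to0$, $\tau_k\to0$, and $\eps^k\to\eps$ with $\eps_1^k,\eps_q^k>0$. Every corresponding sequence of solutions of the scheme \eqref{eq:scheme} with data \eqref{eq:data} has a subsequence along which $(z_k,\theta_k)\to(z,\theta)$ almost everywhere and $e_k\stackrel*\rightharpoonup\En$ in $L^\infty_{\rm w*}(0,\infty;\mathcal M(\Omega))$, where $(z,\mu,\theta,\lambda)$ is admissible.
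\end{theorem}

The choice $\eps^k=\eps$ covers the solutions constructed in \cite{BF}. By a diagonal argument, these solutions converge along a subsequence to an admissible solution of the unmodified model as $\eps\to0$.

\paragraph{Proof strategy.}
\begin{enumerate}
\item Subsection~\ref{sec:scheme} recalls the scheme and derives bounds that are uniform in the thermal parameters.
\item Subsection~\ref{sec:compact} obtains compactness of the temperature from the term $\theta^{-1}$ alone and identifies the limit.
\item Subsection~\ref{sec:limit} tests the discrete energy balance with a cut-off of the hot set, which yields (A2).
\end{enumerate}

\subsection{Fully discrete scheme and uniform estimates}\label{sec:scheme}

Let $V_h$ be the continuous piecewise affine functions on shape-regular, quasi-uniform periodic simplicial meshes, with nodal interpolation $I_h$. The scheme of \cite{BHOYX,BF} determines $(z^{n+1},\mu^{n+1},\theta^{n+1})\in V_h^5$ from
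\begin{equation}\label{eq:scheme}
 (U^{n+1}-U^n,v)=-\tau(\LL^nZ^{n+1},\B v),\qquad
 (\mu^{n+1},w)=(\Gamma\nabla z^{n+1},\nabla w)+(G^{n+1},w)
\end{equation}
for all $v\in V_h^3$ and $w\in V_h^2$. Here $U^n=(\rho^n,e(z^n,\theta^n),\eta^n)$, $\LL^n=\LL(z^n,\nabla z^n,\theta^n)$, and
\[
 G^{n+1}=D_z\psi(z^{n+1},\theta^{n+1})+M(1+\theta^{n+1})\bigl[(1+|z^{n+1}|^2)z^{n+1}-(1+|z^n|^2)z^n\bigr],
\]
with a large constant $M$ depending only on $F_0,F_1$. We use the following result.

\begin{proposition}[{\cite[Theorems 3.4 and 3.10]{BF}}]\label{prop:BF}
Let $\eps_1,\eps_q>0$. For all $h,\tau>0$ and every old state with $\min\theta^n>0$, problem \eqref{eq:scheme} has a solution with $\min\theta^{n+1}>0$. Every such solution conserves mass and energy and satisfies $\Stot^{n+1}-\Stot^n\ge\tau(\LL^nZ^{n+1},Z^{n+1})$.
\end{proposition}

In \cite{BF} the mobility does not depend on $\nabla z$. This makes no difference here, because $\LL^n$ enters a time step only as a given bounded, symmetric, positive definite matrix field.

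The index $k$ will refer to the parameters $(h_k,\tau_k,\eps^k)$. We use initial values in $V_{h_k}$ with $\min\theta_k^0>0$ and
\begin{equation}\label{eq:data}
 z_k^0\to z_0\ \text{ in }H^1,\qquad e_k^0\to e_0\ \text{ in }L^1,\qquad\Stot_k^0\to\Stot_0 .
\end{equation}
To obtain such values, truncate $\theta_0$ at the levels $1/j$ and $j$, mollify, interpolate, and let $j$ increase slowly with $k$. Dominated convergence applies since $W(\theta_0)\in L^1$.

Let $\lceil t\rceil$ be the first grid point not smaller than $t$. We denote by $z_k(t)$, $\theta_k(t)$, and so on the discrete values at time $\lceil t\rceil$, and by $\LL_k(t)$ the mobility used in that step. Put $g_k=(\LL_kZ_k,Z_k)^{1/2}$. For $0\le s<t$ and $v\in V_{h_k}^3$,
\begin{equation}\label{eq:summed}
 (U_k(t)-U_k(s),v)=-\int_{\lceil s\rceil}^{\lceil t\rceil}(\LL_kZ_k,\B v),\qquad
 \Stot_k(t)-\Stot_k(s)\ge\int_{\lceil s\rceil}^{\lceil t\rceil}g_k^2 .
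\end{equation}
Lemma~\ref{lem:coercive} gives, uniformly in $k$ and $t>0$,
\begin{equation}\label{eq:uniform}
 \norm{z_k}_{H^1}+\norm{W_k(\theta_k)}_1+\int_0^\infty g_k^2\le C,\qquad
 \norm{\theta_k}_{H^1}+\norm{G_k}_{3/2}+\norm{\mu_{\rho,k}}_{H^1}\le C(1+g_k).
\end{equation}
Here we used $\norm{G_k}_{3/2}\le C(1+\norm{\theta_k}_6)$, and we bounded the mean of $\mu_{\rho,k}$ by taking $w=(1,0)$.

\subsection{Compactness}\label{sec:compact}

\begin{lemma}[Identification of the limit]\label{lem:compact}
Along a subsequence, the convergences of Theorem~\ref{thm:existence} hold and $g_k\rightharpoonup g$ in $L^2(0,\infty)$. The limit is a generalised dissipative weak solution satisfying \textup{(A1)}.
\end{lemma}

\begin{proof}
We extract subsequences without relabelling and work on bounded time intervals. Let $0<t-s\le1$. Testing \eqref{eq:summed} with the phase increments gives $\norm{z_k(t)-z_k(s)}_2\le C(t-s+\tau_k)^{1/4}$. Together with the $H^1$ bound, this shows that $z_k\to z$ almost everywhere and in $L^p$ of space and time for all $p<6$. Moreover,
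\[
 \norm{F_1(z_k(t))-F_1(z_k(s))}_{6/5}\le C\norm{z_k(t)-z_k(s)}_3\le C(t-s+\tau_k)^{1/8}.
\]
For $u,u'>0$ we have $(\ln u-\ln u')^2\le(u-u')^2/(uu')\le-(\beta_k(u)-\beta_k(u'))(u-u')$. Testing the energy component of \eqref{eq:summed} with $\theta_k(t)-\theta_k(s)$ therefore yields
\[
 \norm{\ln\theta_k(t)-\ln\theta_k(s)}_2^2\le C(t-s+\tau_k)^{1/8}\bigl(1+g_k(s)+g_k(t)\bigr).
\]
The function $\ln(1+\theta)$ is one-Lipschitz in both $\theta$ and $\ln\theta$. The last estimate controls the time translates of $\ln(1+\theta_k)$, and \eqref{eq:uniform} controls its space translates. By the Fr\'echet--Kolmogorov theorem, $\theta_k\to\theta$ almost everywhere. Fatou's lemma gives $W(\theta)\in L^\infty(0,\infty;L^1)$, and in particular $\theta>0$.

By \eqref{eq:uniform}, $\theta_k$ and $\mu_k$ converge weakly in the spaces of Definition~\ref{def:weak}, and $G_k\rightharpoonup D_z\psi(z,\theta)$ in $L^2(0,T;L^{3/2})$. This proves \eqref{eq:mu}. Since $z_k\to z$ in $L^2(0,T;L^3)$, we also obtain
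\[
 \int_0^T(\Gamma\nabla z_k,\nabla z_k)=\int_0^T(\mu_k-G_k,z_k)\longrightarrow\int_0^T(\Gamma\nabla z,\nabla z).
\]
Thus $\nabla z_k\to\nabla z$ strongly. A shift by $\tau_k$ preserves convergence in measure, so $\LL_k\to\LL$ boundedly and in measure. Consequently $\LL_kZ_k\rightharpoonup\LL Z$ and $\LL_k^{1/2}Z_k\rightharpoonup\LL^{1/2}Z$ in $L^2$.

The functions $e_k$ are bounded in $L^\infty(0,\infty;L^1)$ and converge almost everywhere, and their negative parts are bounded in $L^\infty(0,\infty;L^2)$. By Fatou's lemma their weak-star limit is $\En=e(z,\theta)\dx+\lambda$ with $\lambda\ge0$. Taking $s=0$ and the test function $I_{h_k}v$ in \eqref{eq:summed} proves \eqref{eq:balance}.

The thermal entropy density is bounded in modulus by $C(1+\theta_k+\theta_k^{-1/2}+\eps_q^k\theta_k^{1-q})$. It is therefore uniformly integrable, and $\Stot_k(t)\to\Stot(t)$ for almost every $t$. Weak lower semicontinuity in \eqref{eq:summed} gives the entropy inequality in (A1). It also gives $\int_I\norm{\LL^{1/2}Z}_2\le\lim\int_Ig_k=\int_Ig$ for every bounded interval $I$. Hence $(\LL Z,Z)\le g^2$.
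\end{proof}

\subsection{Admissibility of the limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
It remains to verify \eqref{eq:Q}. Fix $\nu\le c_0/4$ and $\varphi$ with $\norm\varphi_{C^1}\le1$. For $0<s<t$ put
\[
 \chi_k=\max\{\chi_\nu(\theta_k(s)),\chi_\nu(\theta_k(t))\},\qquad v_k=I_{h_k}(\chi_k\varphi).
\]
On each simplex, $\chi_k$ is Lipschitz with constant $\nu^{-1}(|\nabla\theta_k(s)|+|\nabla\theta_k(t)|)$. Shape regularity therefore gives the pointwise bound
\[
 |\nabla v_k|+h_k^{-1}|v_k-\chi_k\varphi|\le C\bigl(|\nabla\theta_k(s)|+|\nabla\theta_k(t)|+\chi_k\bigr).
\]
Thus $v_k\to\chi_{s,t}\varphi$ locally in measure with respect to $(s,t,x)$. By \eqref{eq:capacity} and \eqref{eq:summed},
\begin{equation}\label{eq:Qk}
 |(e_k(t)-e_k(s),v_k)|\le C\bigl(g_k(s)+g_k(t)\bigr)\int_{\lceil s\rceil}^{\lceil t\rceil}g_k .
\end{equation}

The complementary test function does not see concentrations. Indeed,
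\[
 |I_{h_k}\varphi-v_k|\le\min\{1,\theta_k(s)/\nu,\theta_k(t)/\nu\}.
\]
Each of these three bounds holds at the nodes, and hence everywhere by convex combination. Furthermore,
\[
 |e_k|\min\{1,\theta_k\}\le C\bigl(1+|z_k|^4+(\eps_1^k\theta_k)^{1/2}+\eps_q^k\theta_k^{1-q}\bigr)
\]
is bounded in $L^\infty(0,\infty;L^p)$ for $p=\min\{3/2,q/(q-1)\}$. Write $v_k=I_{h_k}\varphi-(I_{h_k}\varphi-v_k)$. We use weak-star convergence for the first part and Vitali's theorem for the second. In the sense of distributions in $(s,t)$, this gives
\[
 (e_k(t)-e_k(s),v_k)\longrightarrow\pair{\En_t-\En_s}\varphi-\bigl(e(t)-e(s),(1-\chi_{s,t})\varphi\bigr)=Q_{s,t}(\varphi).
\]
The integral in \eqref{eq:Qk} converges locally uniformly to $\int_s^tg$. The right-hand side thus converges weakly to $C(g(s)+g(t))\int_s^tg$, which proves \eqref{eq:Q} for almost every pair.

For $s=0$ we take $\chi_k=\chi_\nu(\theta_k(t))$ and argue in the single variable $t$. The term containing $e_k^0$ converges by \eqref{eq:data}. A countable dense set of functions $\varphi$ provides a common null set.
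\end{proof}

\section{Weak--strong uniqueness and long-time behaviour}\label{sec:long}

\subsection{Relative entropy and weak--strong uniqueness}

We use the comparison class of \cite{BF}.

\begin{definition}[Strong comparison solution]
A \emph{strong solution} on $[0,T]$ satisfies \eqref{eq:system}--\eqref{eq:mu} almost everywhere, with $\inf\hat\theta>0$, $\hat Z$ and $\nabla\hat z$ bounded, and
\[
 \hat\theta\in W^{1,1}(0,T;W^{1,\infty}),\qquad \hat z\in W^{1,1}(0,T;H^1\cap L^\infty),\qquad\hat\mu\in W^{1,1}(0,T;H^1\times L^2).
\]
\end{definition}

For a smooth function $f$, we write $f[u\mid\hat u]=f(u)-f(\hat u)-Df(\hat u)(u-\hat u)$. The relative entropy of a weak solution with respect to a strong one is
\begin{align*}
 \mathcal H&=\Stot(\hat z,\hat\theta)-\Stot(z,\theta)+\pair{U-\hat U}{\hat y}\\
 &=\int_\Omega\bigl(r(\theta\mid\hat\theta)+\hat\theta F_1[z\mid\hat z]-F_0[z\mid\hat z]\bigr)\dx+\pair\lambda{\hat\theta}+\tfrac12\bigl(\Gamma\nabla(z-\hat z),\nabla(z-\hat z)\bigr).
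\end{align*}

\begin{lemma}[Relative-entropy inequality]\label{lem:relative}
For almost every $t\in(0,T)$,
\[
 \mathcal H(t)+\int_0^t\bigl(\LL(Z-\hat Z),Z-\hat Z\bigr)\le\mathcal H(0)+\int_0^t\Bigl[\bigl((\hat\LL-\LL)\hat Z,Z-\hat Z\bigr)+\mathcal R\Bigr],
\]
where
\begin{align*}
 \mathcal R={}&\pair\lambda{\dt\hat\theta}+\bigl(\beta[\theta\mid\hat\theta]+F_1[z\mid\hat z],\dt\hat\theta\bigr)+\bigl(\hat\theta\,(DF_1)[z\mid\hat z]-(DF_0)[z\mid\hat z],\dt\hat z\bigr)\\
 &+\bigl((\theta-\hat\theta)(DF_1(z)-DF_1(\hat z)),\dt\hat z\bigr).
\end{align*}
\end{lemma}

\begin{proof}
By mollification, $\hat y$ may be used as a time-dependent test function in \eqref{eq:balance}. This gives $\frac{\mathrm d}{\mathrm dt}\pair U{\hat y}=\pair U{\dt\hat y}+(\LL Z,\hat Z)$. The chain rule gives $\frac{\mathrm d}{\mathrm dt}[\Stot(\hat z,\hat\theta)-(\hat U,\hat y)]=-(\hat U,\dt\hat y)$. With the entropy inequality we obtain
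\[
 \mathcal H(t)\le\mathcal H(0)+\int_0^t\bigl[\pair{U-\hat U}{\dt\hat y}-(\LL Z,Z-\hat Z)\bigr].
\]
Testing the strong equations with $y-\hat y$ gives $(\dt\hat U,y-\hat y)=(\hat\LL\hat Z,Z-\hat Z)$. The claim follows with $\mathcal R=\pair{U-\hat U}{\dt\hat y}-(\dt\hat U,y-\hat y)$. After inserting \eqref{eq:mu} and $e=\beta+F_1$, the gradient terms cancel and the stated expression remains.
\end{proof}

\begin{theorem}[Weak--strong uniqueness]\label{thm:wsu}
Let $\LL$ be locally Lipschitz. If a generalised dissipative weak solution and a strong solution on $[0,T]$ have the same initial data, then they coincide on $(0,T)$, and $\lambda=0$ there. Neither admissibility nor pointwise bounds on the weak solution are required.
\end{theorem}

\begin{proof}
The Taylor remainders of $F_j$ and $DF_j$ are bounded by $C(1+|z|^2)|z-\hat z|^2$. Since $z$ is bounded in $L^6$, their integrals are at most
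\begin{equation}\label{eq:poly}
 C\norm{z-\hat z}_3^2\le C\norm{z-\hat z}_2\norm{z-\hat z}_{H^1}.
\end{equation}
For large $\alpha$ it follows that
\[
 \Phi:=\mathcal H+\tfrac\alpha2\norm{z-\hat z}_2^2\ge c\Bigl(\norm{z-\hat z}_{H^1}^2+\int_\Omega r(\theta\mid\hat\theta)\dx+\lambda(\Omega)\Bigr).
\]
Let $\Omega_{\rm res}$ be the set where $\theta$ lies in the residual range relative to $\hat\theta$. By \eqref{eq:essres}, $|\Omega_{\rm res}|\le C\Phi$. As $\LL$ is bounded and locally Lipschitz, we also have $\norm{\LL-\hat\LL}_2^2\le C\Phi$. On a set $\{\theta\le M\}$ of measure at least $1/2$, we have $|\theta-\hat\theta|^2\le Cr(\theta\mid\hat\theta)$. Poincar\'e's inequality with control on this set gives
\begin{equation}\label{eq:theta6}
 \norm{\theta-\hat\theta}_6\le C\bigl(\norm{Z-\hat Z}_2+\Phi^{1/2}\bigr).
\end{equation}
Next, $|\beta[\theta\mid\hat\theta]|\le Cr(\theta\mid\hat\theta)+C|\theta-\hat\theta|\mathbf 1_{\Omega_{\rm res}}$ and $\norm{DF_1(z)-DF_1(\hat z)}_2\le C\norm{z-\hat z}_6$. With $w=|\dt\hat\theta|+|\dt\hat z|$, H\"older's inequality and \eqref{eq:poly} yield
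\begin{equation}\label{eq:remainder}
 |\mathcal R|\le C\norm w_\infty\Phi+C\norm w_3\,\Phi^{1/2}\norm{\theta-\hat\theta}_6 .
\end{equation}

We claim that $w\in L^2(0,T;L^4)$. Each of the functions $f=\dt\hat\rho$ and $f=\dt\hat e$ lies in $L^1(0,T;H^1\cap L^\infty)$ and is the divergence of a bounded field $J$. Hence $\norm f_4^4=-3(f^2\nabla f,J)$, and so $\norm f_4^2\le C\norm{\nabla f}_2$. Since $\dt\hat\eta$ is bounded and $\beta'(\hat\theta)\dt\hat\theta=\dt\hat e-DF_1(\hat z)\cdot\dt\hat z$, the claim follows.

Finally, the phase balances give
\[
 \frac{\mathrm d}{\mathrm dt}\norm{z-\hat z}_2^2\le C\norm{\LL Z-\hat\LL\hat Z}_2\norm{z-\hat z}_{H^1}\le C\bigl(\norm{Z-\hat Z}_2+\Phi^{1/2}\bigr)\Phi^{1/2}.
\]
We combine this with Lemma~\ref{lem:relative}, \eqref{eq:theta6}, and \eqref{eq:remainder}, and absorb the terms containing $Z-\hat Z$ by Young's inequality. The result is
\[
 \Phi(t)\le\Phi(0)+C\int_0^t\bigl(1+\norm w_\infty+\norm w_3^2\bigr)\Phi .
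\]
Since $\Phi(0)=0$, Gronwall's lemma gives $\Phi=0$.
\end{proof}

\subsection{Decay of the defect and approach to stationary states}

Fix an admissible solution. By (A1) and Lemma~\ref{lem:coercive}, $\Stot$ agrees almost everywhere with a bounded, non-decreasing, right-continuous function. Let $\Stot_\infty$ be its limit and put $H(t)=\Stot_\infty-\Stot(t)$. Then $H\downarrow0$, $H'\le-g^2$ almost everywhere, and $\int_t^\infty g^2\le H(t)$.

Let $\Sigma$ be the set in Lemma~\ref{lem:loj}. It describes the stationary states with mass $\bar\rho_0$, energy $E_0$, and entropy $\Stot_\infty$. For $z_*\in\Sigma$ we measure the distance by
\[
 \mathrm d(t;z_*)=\lambda_t(\Omega)+\norm{z(t)-z_*}_{H^1}+\norm{\beta(\theta(t))-\beta(\vartheta(z_*))}_1 .
\]
The last term dominates the $L^1$ distance of the absolute temperatures. Limits as $t\to\infty$ are taken outside a null set. Constants may now depend on the solution, and the exponent $\sigma>0$ may decrease from line to line.

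\begin{theorem}[Decay of the defect]\label{thm:decay}
For every admissible solution, $\Sigma$ is non-empty and compact. There are $C,\sigma>0$ such that, for almost every sufficiently large $t$,
\begin{equation}\label{eq:main}
 \lambda_t(\Omega)\le\min_{z_*\in\Sigma}\mathrm d(t;z_*)\le CH(t-2)^\sigma\longrightarrow0 .
\end{equation}
If $e_0\in L^p(\Omega)$ for some $p>1$, then moreover $H(t)\le Ct^{-\sigma}$.
\end{theorem}

Fix $\nu\le c_0/4$ for which (A2) holds. We split the energy into a hot and a cold part,
\[
 \En_t=\hot_t+e^c(t)\dx,\qquad \hot_t=\lambda_t+\bigl(\beta(\theta)-\beta(\nu)\bigr)^+\dx,\qquad e^c=e(z,\max\{\theta,\nu\}),
\]
and put $m(t)=\hot_t(\Omega)$ and $\ell(t)=1+\int_0^tg$.

\begin{lemma}[Transport of hot energy]\label{lem:hot}
For almost every $t$,
\begin{equation}\label{eq:one-time}
 m(t)\le C\bigl(\ell(t)g(t)+g(t)^2\bigr)+\int_{\{\theta(t)<2\nu\}}|e_0|\dx .
\end{equation}
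For almost every pair $0<s<t$ and all $\varphi\in C^1(\Omega)$,
\begin{equation}\label{eq:two-time}
 |\pair{\hot_t-\hot_s}\varphi|\le C\norm\varphi_{C^1}\Bigl(g(s)+g(t)+\int_s^tg\Bigr)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The cut-offs equal one wherever $e\ne e^c$. Hence
\[
 m(t)=Q_{0,t}(1)+(e_0-e^c(t),\chi_{0,t}),\qquad
 \pair{\hot_t-\hot_s}\varphi=Q_{s,t}(\varphi)-(e^c(t)-e^c(s),\chi_{s,t}\varphi).
\]
Since $|e^c|\le C(1+|z|^4+(\eps_1\theta)^{1/2})$, the cold energy is bounded in $L^{3/2}$. By \eqref{eq:capacity}, $\norm{\chi_{s,t}}_3\le C(g(s)+g(t))^2$. Both estimates now follow from \eqref{eq:Q}.
\end{proof}

The number $E_0-\int_\Omega F_1(z)\dx=\int_\Omega\beta(\theta)\dx+\lambda_t(\Omega)$ lies in the range of $\beta$, so $\vartheta=\vartheta(z(t))$ is defined. We introduce
\[
 R(t)=\sth(\vartheta)-\int_\Omega\sth(\theta)\dx=\int_\Omega r(\theta\mid\vartheta)\dx+\vartheta\lambda_t(\Omega),\qquad E(t)=\int_\Omega e(z,\bar\theta)\dx .
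\]
Thus $R\ge0$ is the entropy that would be gained by equalising the temperature at fixed $z$, and $\bar\theta=\vartheta_{E(t)}(z)$.

\begin{lemma}[States of small entropy production]\label{lem:good}
For almost every $t$ we have $z(t)\in B$ and
\begin{equation}\label{eq:always}
 \G(z)+\Stot_\infty=H-R,\qquad m\le CR,\qquad\lambda_t(\Omega)+\norm{\beta(\theta)-\beta(\vartheta)}_1\le CR^{1/2}.
\end{equation}
If in addition $g(t)\le1$, then $\norm z_{H^2}\le C$ and
\begin{gather}
 \norm{D\G_{E(t)}(z)}+\norm{e^c-e(z,\bar\theta)}_1\le Cg,\qquad |E_0-E(t)-m|\le Cg^2,\label{eq:good1}\\
 R\le C(m+g^2),\qquad\norm{D\G(z)}\le C(m+g).\label{eq:good2}
\end{gather}
\end{lemma}

\begin{proof}
By definition, $\G(z)=-\Stot-R\le-\Stot_0$. Hence $z\in B$, $c_0\le\vartheta\le C$, and $R\le C$. The inequalities in \eqref{eq:always} follow from \eqref{eq:essres}, because values $\theta<\nu$ lie in the residual range.

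Let $g\le1$. Then $\theta$ is bounded in $L^6$ and, by \eqref{eq:mu} and Poincar\'e's inequality, $\mu$ is bounded in $L^2$. Equation \eqref{eq:mu} bounds $z$ in $W^{2,3/2}$, hence in every $L^p$ with $p<\infty$, and then in $H^2$. For $v\in V$, \eqref{eq:mu} and \eqref{eq:DG} give
\begin{equation}\label{eq:gradient}
 D\G_{E(t)}(z)v=(\mu,v)-\bigl((\theta-\bar\theta)DF_1(z),v\bigr).
\end{equation}
The first component of $v$ has mean zero, so the right-hand side is at most $Cg\norm v_{H^1}$ in modulus.

The function $u\mapsto\beta(\max\{u,\nu\})$ is globally Lipschitz, and it is smooth near $\bar\theta\in[4\nu,C]$. Its first-order Taylor remainder at $\bar\theta$ is thus bounded by $C|u-\bar\theta|^2$. For $u=\theta$, the linear term has mean zero. Since $\int_\Omega e^c\dx=E_0-m$, this proves \eqref{eq:good1}.

Now $\beta(\vartheta)-\beta(\bar\theta)=E_0-E(t)$ implies $|\vartheta-\bar\theta|\le C(m+g^2)$. Jensen's inequality gives $R\le\sth(\vartheta)-\sth(\bar\theta)$, and \eqref{eq:DG} gives $\norm{D\G(z)-D\G_{E(t)}(z)}\le C|\vartheta-\bar\theta|$. This proves \eqref{eq:good2}.
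\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Choose $t_n\in(n,n+1)$ with $g(t_n)^2\le\int_n^{n+1}g^2$. Such times form a set of positive measure. By Fubini's theorem we can choose them successively so that all one-time statements hold at $t_n$, and so that \eqref{eq:two-time} holds for $(t_n,t_{n+1})$ and for $(t_n,t)$ with almost every $t>t_n$. Put $z_n=z(t_n)$, $R_n=R(t_n)$, and $D_n=\int_n^{n+2}g^2$. Then
\begin{equation}\label{eq:Dn}
 g(t_n)^2+g(t_{n+1})^2\le D_n\le H(n),\qquad\sum_{j\ge n}D_j\le2H(n).
\end{equation}

\emph{Step 1: the hot energy is small along a subsequence.}
Since $\sum D_n<\infty$, we have $\liminf nD_n=0$. The Cauchy--Schwarz inequality gives $\ell(t_n)\le C\sqrt n$, and hence $\liminf\ell(t_n)g(t_n)=0$. By \eqref{eq:capacity}, $|\{\theta(t_n)<2\nu\}|\to0$. Thus \eqref{eq:one-time} and \eqref{eq:good2} imply $\liminf R_n=0$.

\emph{Step 2: a gap in the values of $R$.}
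By Lemmas~\ref{lem:loj} and~\ref{lem:good}, there is $\delta\in(0,1)$ such that
\begin{equation}\label{eq:loj-dyn}
 |H-R|\le C(m+g)^{1+\sigma}\qquad\text{whenever }H+R+g\le\delta .
\end{equation}
As $m\le CR$, we may decrease $\delta$ so that the right-hand side is at most $(R+g)/2$. Consequently,
\begin{equation}\label{eq:gap}
 R\le2H+g\qquad\text{whenever }H+R+g\le\delta .
\end{equation}

\emph{Step 3: the gap cannot be crossed.}
Let $t=t_{n+1}$, or let $t\in(t_n,t_{n+1})$ lie outside a null set, and put $w=z(t)-z_n$. Testing the phase balances with $w$ gives $\norm w_2^2\le C\int_{t_n}^tg\le CH(n)^{1/2}$. The terms of $\G$ without derivatives are Lipschitz on $B$ with respect to the $L^2$ norm, and $z_n$ is bounded in $H^2$ for large $n$. Therefore
\[
 \G(z(t))-\G(z_n)\ge\tfrac12(\Gamma\nabla w,\nabla w)-(\Gamma\Delta z_n,w)-C\norm w_2\ge c\norm w_{H^1}^2-CH(n)^{1/4}.
\]
Since $\G(z)+R=-\Stot$ does not increase, we obtain
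\begin{equation}\label{eq:nojump}
 R(t)+c\norm{z(t)-z_n}_{H^1}^2\le R_n+CH(n)^{1/4}.
\end{equation}
Suppose that $n$ is large and $R_n\le\delta/2$. Then \eqref{eq:gap} gives $R_n\le3H(n)^{1/2}$, and \eqref{eq:nojump} gives $R_{n+1}\le\delta/2$. Step~1 starts the induction. For all large $n$, and $t$ as above, we conclude that
\begin{equation}\label{eq:tracking}
 R_n\le3H(n)^{1/2},\qquad R(t)+\norm{z(t)-z_n}_{H^1}^2\le CH(n)^{1/4}.
\end{equation}
Now \eqref{eq:always} and \eqref{eq:good2} give $|\G(z_n)+\Stot_\infty|+\norm{D\G(z_n)}\le CH(n)^{1/2}$. By Lemma~\ref{lem:loj}, $\Sigma$ is non-empty and $\dist_{H^1}(z_n,\Sigma)\le CH(n)^\sigma$. The map $\vartheta$ is Lipschitz on $B$, and $n>t-2$. Hence \eqref{eq:always} and \eqref{eq:tracking} prove \eqref{eq:main}.

\emph{Step 4: the rate.}
For almost every large $t$,
\begin{equation}\label{eq:Hm}
 H\le C\bigl(m+\min\{1,g\}^{1+\sigma}\bigr).
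\end{equation}
If $g\le\delta/2$, this follows from \eqref{eq:good2}, \eqref{eq:loj-dyn}, and \eqref{eq:tracking}. Otherwise it holds because $H$ is bounded.

Let $e_0\in L^p$, let $p'$ be the conjugate exponent, and put $N=\max\{1,p'/6\}$. By \eqref{eq:capacity}, the integral in \eqref{eq:one-time} is at most $Cg^{6/p'}$. Hence $H\le C(\ell g+g^{1/N})$; for $g>1$ this is again trivial. We may assume that $H>0$ for all times. Then
\begin{equation}\label{eq:ode}
 g\ge c\min\{H/\ell,H^N\},\qquad\text{and so}\qquad\ell'=g\le C_1g^2\bigl(\ell H^{-1}+H^{-N}\bigr).
\end{equation}
Take $M=\max\{C_1,N\}$. Almost everywhere,
\[
 (\ell H^M)'\le gH^M-M\ell H^{M-1}g^2\le C_1g^2H^{M-N}\le Cg^2,
\]
and the singular part of the derivative is non-positive. Thus $\ell\le CH^{-M}$. Inserting this into \eqref{eq:ode} gives $H'\le-g^2\le-cH^{2M+2}$. The non-decreasing function $H^{-(2M+1)}$ therefore grows at least linearly, that is, $H(t)\le Ct^{-1/(2M+1)}$.
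\end{proof}

\subsection{Convergence of the entire trajectory}

A non-constant stationary state on the torus is never isolated, since it can be translated. We now control the motion along $\Sigma$. Morse--Bott conditions serve this purpose for smooth parabolic flows \cite{PSZ}, where they give exponential convergence. That mechanism is not available here, and we use \eqref{eq:two-time} instead. By \eqref{eq:tracking} and the continuity of $z$ in $L^2$, the $\omega$-limit points of $z$ are the $H^1$ accumulation points of $(z_n)$. They belong to $\Sigma$.

\begin{theorem}[Convergence to a single state]\label{thm:single}
\leavevmode
\begin{itemize}
\item[\textup{(i)}] For each value of the mass there is a countable set of energies with the following property. If $E_0$ lies outside this set, then for every admissible solution $\beta(\theta(t))$ converges in $L^1(\Omega)$ to a constant.
\item[\textup{(ii)}] Let an admissible solution satisfy one of the following conditions:
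\begin{itemize}
\item[\textup{(a)}] $\LL$ is of class $C^2$, and one $\omega$-limit point of $z$ is Morse--Bott;
\item[\textup{(b)}] for some $p>6/5$ and almost every large $t$, we have $\lambda_t=0$ and $\norm{e(t)}_p\le C$.
\end{itemize}
Then there is $z_*\in\Sigma$ such that $\mathrm d(t;z_*)\le CH(t-2)^\sigma$ for almost every large $t$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of \textup{(i)}]
By Lemma~\ref{lem:reduction} and separability, the set $\{(E,z):D\G_E(z)=0\}$ is a countable union of finite-dimensional analytic manifolds. On each of them, the functions $\G_E(z)$ and $\vartheta_E(z)$ satisfy $\mathrm d\G=-\vartheta\,\mathrm dE$, and hence $\mathrm d\vartheta\wedge\mathrm dE=0$. The analytic function $E$ has only countably many critical values on each manifold, by the gradient inequality. We exclude all these values.

For any other value $E_0$, the function $\vartheta$ is locally constant on each level manifold $\{E=E_0\}$. Thus $\vartheta(\Sigma)$ is countable. The accumulation points of $\vartheta(z_n)$ belong to $\vartheta(\Sigma)$. They form an interval, since $\vartheta(z_{n+1})-\vartheta(z_n)\to0$. Hence $\vartheta(z_n)$ converges, and \eqref{eq:always} and \eqref{eq:tracking} give the claim.
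\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
In view of \eqref{eq:always}, \eqref{eq:tracking}, and the $H^2$ bound for $z_n$, it suffices to prove $\norm{z_n-z_*}_2\le CH(n)^\sigma$ for some $z_*$.

In case (b) we may take $p\le3/2$. Then \eqref{eq:capacity} gives $m\le Cg^{6/p'}$, where $6/p'>1$. By \eqref{eq:Hm}, $H\le Cg^{1+\sigma}$. Thus $g\le Cg^2H^{-1/(1+\sigma)}$ as long as $H>0$, and $\int_t^\infty g\le CH(t)^{\sigma/(1+\sigma)}$. The claim follows from $\norm{z(t)-z(s)}_2^2\le C\int_s^tg$.

In case (a), let $z_*$ be the Morse--Bott limit point.

\emph{Step 1: test functions dual to the stationary states.}
Identify $\K$ with $\R^j$, and let $P=(E,\xi)$ range in a small ball around $P_*=(E_0,0)$. By Lemma~\ref{lem:reduction} and Definition~\ref{def:MB}, $z_P$ is stationary and $\Pi(z_P-z_*)=\xi$. Put
\[
 \vartheta_P=\vartheta_E(z_P),\qquad U_P=(\rho_P,e(z_P,\vartheta_P),\eta_P),\qquad\LL_P=\LL(z_P,\nabla z_P,\vartheta_P).
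\]
The functions $\partial_{\xi_i}U_P$ are linearly independent, and their first two components have mean zero. By the Lax--Milgram theorem there are unique $\zeta_i$, whose first two components have mean zero, such that
\begin{equation}\label{eq:adjoint}
 (\LL_P\B\zeta_i,\B v)=(\partial_{\xi_i}U_P,v)\qquad\text{for all }v\in H^1\times H^1\times L^2,\quad 1\le i\le j.
\end{equation}
The third equation is algebraic. Eliminating the third unknown leaves a strongly elliptic system for the other two. Its coefficients depend on $P$ in a Lipschitz way with values in $C^1(\Omega)$. By Schauder estimates, $P\mapsto\zeta_i$ is Lipschitz into $C^1\times C^1\times C^0$.

Set $\zeta_0=(0,1,0)$. The matrix with entries $(\partial_{P_l}U_P,\zeta_i)$, $0\le i,l\le j$, has first row $(1,0,\dots,0)$. By \eqref{eq:adjoint}, its block with $i,l\ge1$ is a positive definite Gram matrix. The matrix is therefore invertible. Taking linear combinations of the $\zeta_i$, we obtain $\phi_P=(\phi_{P,0},\dots,\phi_{P,j})$, Lipschitz in $P$ in the same sense, with
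\begin{equation}\label{eq:dual}
 (\partial_{P_l}U_P,\phi_{P,i})=\delta_{il}.
\end{equation}

\emph{Step 2: the projected flux is quadratic in $g$.}
Fix a small $\delta_0>0$. Suppose that $n$ is large and $\norm{z_n-z_*}_{H^1}\le\delta_0$. Let $t\in[t_n,t_{n+1}]$ be an endpoint or lie outside a null set, and assume $g(t)\le\delta_0$. Put $P=P(t)=(E(t),\Pi(z(t)-z_*))$. By \eqref{eq:tracking} and Lemma~\ref{lem:good}, $P$ is close to $P_*$. Estimates \eqref{eq:normal} and \eqref{eq:good1} give, with $U^c=(\rho,e^c,\eta)$,
\begin{equation}\label{eq:close}
 \norm{z-z_P}_{H^1}+\norm{\theta-\vartheta_P}_{H^1}+\norm{\LL-\LL_P}_2+\norm{U^c-U_P}_1\le Cg .
\end{equation}
Let $v_i=\partial_{\xi_i}z_P$. Differentiating $D\G_E(z_P)=0$ shows that $v_i\in\ker D^2\G_E(z_P)$. Taylor's formula and \eqref{eq:close} then give $D\G_E(z)v_i=O(g^2)$. Using $Z=-\B y$, \eqref{eq:adjoint}, and \eqref{eq:gradient}, we find
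\begin{align*}
 (\LL_PZ,\B\zeta_i)&=(\mu,v_i)-\bigl(\theta-\bar\theta,DF_1(z_P)\cdot v_i\bigr)\\
 &=D\G_E(z)v_i+\bigl(\theta-\bar\theta,(DF_1(z)-DF_1(z_P))\cdot v_i\bigr)=O(g^2).
\end{align*}
By \eqref{eq:close}, replacing $\LL_P$ with $\LL$ causes another error $O(g^2)$. Since $\B\zeta_0=0$, we conclude that
\begin{equation}\label{eq:quadratic}
 |(\LL Z,\B\phi_{P(t)})|\le Cg(t)^2 .
\end{equation}

\emph{Step 3: summability of the drift.}
Write $P_n=P(t_n)$. By \eqref{eq:good1}, \eqref{eq:two-time} with $\varphi=1$, and the phase balances tested with elements of $\K$,
\[
 |P(t)-P_n|\le C\bigl(g(t)+D_n^{1/2}\bigr).
\]
In particular, $|P_{n+1}-P_n|\le CD_n^{1/2}$. With \eqref{eq:quadratic} we obtain $|(\LL Z,\B\phi_{P_n})|\le C(g^2+D_n)$. This bound also holds when $g(t)>\delta_0$, because its left-hand side is always at most $Cg$. We integrate it over $(t_n,t_{n+1})$, use \eqref{eq:balance}, and remove the hot part by \eqref{eq:two-time}. This yields
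\[
 \bigl|\bigl(U^c(t_{n+1})-U^c(t_n),\phi_{P_n}\bigr)\bigr|\le CD_n .
\]
Set $b_n=(U^c(t_n)-U_{P_n},\phi_{P_n})$, so that $|b_n|\le Cg(t_n)$. By \eqref{eq:dual}, \eqref{eq:close}, and \eqref{eq:Dn},
\[
 (U_{P_{n+1}}-U_{P_n},\phi_{P_n})=P_{n+1}-P_n+O(D_n),\qquad
 \bigl(U^c(t_{n+1})-U_{P_{n+1}},\phi_{P_n}\bigr)=b_{n+1}+O(D_n).
\]
Combining the last three relations gives
\begin{equation}\label{eq:drift}
 |(P_{n+1}+b_{n+1})-(P_n+b_n)|\le CD_n .
\end{equation}

Since $z_*$ is a limit point, we can choose $n_0$ so that $|P_{n_0}-P_*|+H(n_0)^{1/2}$ is as small as we wish. If $\norm{z_l-z_*}_{H^1}\le\delta_0$ for $n_0\le l\le n$, then \eqref{eq:drift}, \eqref{eq:Dn}, and \eqref{eq:close} give
\[
 \norm{z_{n+1}-z_*}_{H^1}\le C\bigl(|P_{n_0}-P_*|+H(n_0)^{1/2}\bigr)\le\delta_0 .
\]
By induction, \eqref{eq:drift} holds for all $n\ge n_0$. Hence $P_n$ converges, and its limit is $P_*$. Summing \eqref{eq:drift} from $n$ to infinity and using \eqref{eq:close}, we obtain $\norm{z_n-z_*}_{H^1}\le CH(n)^{1/2}$.
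\end{proof}

\subsection{Persistent hot spots and optimality of algebraic decay}

Very fast diffusion does not regularise all integrable data; see the discussion in \cite{SSZ}. The same effect shows that the rate in Theorem~\ref{thm:decay} is in general no better than algebraic, and that its exponent cannot be independent of the data.

\begin{proposition}[Lower bound]\label{prop:sharp}
Let $d=3$, $\eps=0$, $\LL=I$, and $2<\kappa<3$. Let $z_0$ be smooth, and let $\theta_0$ be continuous, equal to $|x|^\kappa$ near the origin, and positive elsewhere. Then $e_0\in L^p$ for $p<3/\kappa$. For every admissible solution, $\En_t$ is not a bounded function for almost every $t$, and
\[
 \min_{z_*\in\Sigma}\mathrm d(t;z_*)\ge c\,t^{-(3-\kappa)/(\kappa-2)}\qquad\text{for almost every large }t.
\]
If $\kappa\ge5/2$, then also $\int_0^\infty\norm Z_2\,\mathrm dt=\infty$.
\end{proposition}

\begin{proof}
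The potential $u(t)=(-\Delta)^{-1}(\En_t-E_0)$ satisfies $\dt u=\theta-\bar\theta\ge-C(1+g)$. Near the origin this gives $u(t,x)\ge c|x|^{2-\kappa}-C(1+t)$. Thus $u(t)$ is unbounded, and so is $\En_t$.

Let $e_*$ be the energy density of $z_*\in\Sigma$ and $u_*$ its potential. These functions are bounded uniformly over $\Sigma$. For large $t$, we therefore have $u(t)-u_*\ge t$ on the ball of radius $\varrho=c\,t^{-1/(\kappa-2)}$. The Green function is bounded in modulus by $C/|x|$, so
\[
 ct\varrho^3\le\int_{|x|<\varrho}|u(t)-u_*|\dx\le C\varrho^2\norm{\En_t-e_*}_{\mathcal M}\le C\varrho^2\,\mathrm d(t;z_*).
\]
This is the lower bound. If $\int_0^\infty\norm Z_2\,\mathrm dt$ were finite, then $\En_t-e_0$ would be bounded in $H^{-1}$. Theorem~\ref{thm:decay} would give $e_*-e_0\in H^{-1}$ for some $z_*\in\Sigma$, which is false for $\kappa\ge5/2$.
\end{proof}

\section{Summary and Outlook}

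The thermal modification of the free energy is needed only to solve the discrete problem. It can be removed together with the discretisation, and the resulting solutions agree with strong ones as long as the latter exist. They also inherit from the scheme a bound on the energy that a given amount of entropy production can move into a hot region. This bound forces the concentration defect to decay. The asymptotic states are therefore classical equilibria carrying the full initial energy, even when the temperature is unbounded at all times.

Some questions are not settled here. We do not claim that the defect vanishes at finite times, and we do not know whether Theorem~\ref{thm:decay} extends to generalised solutions that are not admissible. If concentration persists and no $\omega$-limit point is Morse--Bott, we obtain convergence to the compact set $\Sigma$, and convergence of the temperature for all but countably many energies, but not convergence of the phase variables to one point. A proof in that case would seem to require information on how evenly in time the hot regions release their energy.

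\end{document}
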